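\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\bE{\overline{\mathbb E}}
\def\d{\mathrm d}\def\e{\epsilon}\def\div{\operatorname{div}}\def\one{\mathbf 1}
\def\x{\mathsf x}\def\y{\mathsf y}\def\z{\mathsf z}
\def\V{\mathcal V}\def\I{\mathcal I}\def\M{\mathcal M}\def\G{\mathscr G}
\def\Er{\mathcal E}\def\Rr{\mathcal R}
\def\mm{\mathfrak m}\def\nn{\mathfrak n}\def\rr{\mathfrak r}
\def\<{\langle}\def\>{\rangle}

\begin{document}
\title{\bf Uniqueness and Quantitative Stability for Degenerate Fokker--Planck Equations with Partially $BV$ Drifts}
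\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove uniqueness and quantitative stability of probability solutions with locally bounded density for degenerate Fokker--Planck equations with block triangular coefficients. In its own variable, each block of the drift is the sum of a $BV$ field and a field whose gradient is a singular integral of an $L^1$ function, and each block of the diffusion coefficient is in $W^{1,2}$. No regularity in the other variables and no condition on the divergence is required. This covers both classes of drifts recently treated by Li and Mu, reaches the endpoints of their exponents, and extends the Bianchini--Bonicatto uniqueness theorem for bounded densities to rough multiplicative noise. For partially $BV$ drifts we also obtain the optimal order of convergence in probability.
\end{abstract}

\section{Introduction}
Let $W$ be a $d$-dimensional Brownian motion, and let $b:[0,T]\times\R^d\to\R^d$ and $\sigma:[0,T]\times\R^d\to\R^{d\times d}$ be Borel. The time marginals of a solution to the stochastic differential equation (SDE)
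\begin{equation}\label{SDE}
\d X_t=b(t,X_t)\,\d t+\sigma(t,X_t)\,\d W_t
\end{equation}
satisfy the Fokker--Planck equation (FPE)
\begin{equation}\label{FPE}
\partial_t\rho+\div(b\rho)=\frac12\sum_{i,j=1}^d\partial_{ij}(a_{ij}\rho),\qquad a=\sigma\sigma^*.
\end{equation}
We allow $a$ to degenerate in any way, so the case $\sigma=0$ limits what can be expected.

In that case, uniqueness of bounded solutions was proved under conditions on $\div b$ by DiPerna and Lions \cite{DL} for Sobolev fields, and by Ambrosio \cite{Am} for $BV$ fields. Triangular versions are due to Le Bris and Lions \cite{LL04} and Lerner \cite{Le}. A singular divergence is much harder to handle. Bianchini and Bonicatto \cite{BB} dealt with it in their proof of Bressan's compactness conjecture, and Ambrosio, Bianchini, Renzi and Vitillaro \cite{ABRV} recently derived from that work uniqueness in the class of nonnegative bounded solutions. Quantitative estimates start with Crippa and De Lellis \cite{CDL}. They were extended to $W^{1,1}$ in \cite{Ja}, to gradients given by singular integrals in \cite{BC}, to partially regular fields in \cite{CL}, and to singular integrals of $BV$ fields with integrable divergence in \cite{Ng}.

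Less is known when $\sigma\ne0$. Champagnat and Jabin \cite{CJ} proved pathwise uniqueness among solutions with bounded densities for $b\in W^{1,1}$ and $\sigma\in W^{1,2}$, and noted that their result does not reach $BV$. For $BV$ drifts, under conditions on the divergence, stochastic flows were built in \cite{Zh} for constant $\sigma$ and in \cite{LL12} for smooth $\sigma$. Under such conditions Luo \cite{Lu13} treated \eqref{FPE} with $BV$ drift and Sobolev $\sigma$ in the framework of \cite{LL08}, where solutions satisfy $\sigma^*\nabla\rho\in L^2$. Luo \cite{Lu12} also constructed flows for triangular systems whose diagonal derivatives lie in $L^p$ for $b$ and in $L^{2p}$ for $\sigma$, $p>1$, under exponential integrability conditions.

Building on \cite{LL19}, Li and Mu \cite{LM} obtained logarithmic stability estimates for \eqref{FPE} when $\nabla\sigma\in L^{2r}$, $r>1$. Their Theorem 3.3 concerns block diagonal $\sigma$ and $b=(b_1(t,x_1),b_2(t,x_1,x_2))$, where $b_k$ is $W^{1,p}$ in $x_k$, $p>1$, and $b_2$ has fractional Sobolev regularity in $x_1$. Their Theorem 4.6 concerns drifts whose gradient is a singular integral of an $L^1$ function.

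Our main result, Theorem \ref{main}, contains both settings and weakens the hypotheses as follows.
\begin{itemize}
\item In its own variable, a block of the drift may be $BV$, with an arbitrary singular divergence, plus a field of singular integral type.
\item In its own variable, a block of $\sigma$ needs only $W^{1,2}$ regularity.
\item Neither coefficient needs regularity in the preceding variables. The number of blocks is arbitrary, and $\sigma$ need not be block diagonal.
\item The perturbed coefficients need no regularity and no structure.
\end{itemize}
To our knowledge, uniqueness is new already for one block, with $b\in L^1_tBV_x$ and $\sigma\in L^2_tW^{1,2}_x$.

The proof uses Alberti's theorem \cite{Al}: near its singular set, a $BV$ field depends essentially on one coordinate. Two trajectories can then separate only by opening a nearly empty gap, and few trajectories border on a given gap. Controlling the mass in a cylinder adapted to Alberti's direction is the idea behind the cylinders of approximate flow of \cite{BB}. With noise, the relevant mass is the conditional law of $X_t$ given $W$, for which no density bound is available. We replace that bound by a telescoping identity, which shows that the conditional law does not concentrate on a positive proportion of scales.

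\medskip\noindent\textbf{Structure of the paper.}
Section \ref{pre} lists the tools. Section \ref{par} contains the main theorem, its proof and the rates of convergence. Section \ref{log} derives logarithmic estimates of the type proved in \cite{LM}.

\medskip\noindent\textbf{Notation.}
$B_r(p)$ is an open ball, $B_R=B_R(0)$ and $Q_R=[0,T]\times B_R$. We write $\M$ for the Hardy--Littlewood maximal operator, and $D^av$, $D^sv$ for the absolutely continuous and singular parts of $Dv$. The coefficients of an It\^o process $U$ are denoted by
\[
\d U_t=\dot U_t\,\d t+U^\circ_t\,\d W_t,\qquad\text{and}\qquad \V_c(U):=c^{-1}|\dot U|+c^{-2}|U^\circ|^2,\quad c>0 .
\]

\section{Preliminaries}\label{pre}
\begin{definition}
A weak solution of \eqref{FPE} is a weakly continuous curve $(\rho_t)_{t\in[0,T]}$ of probability measures that solves \eqref{FPE} in distributions and satisfies $\int_0^T\!\int(|b|+|a|)\,\d\rho_t\,\d t<\infty$. Solutions of \eqref{SDE} are weak solutions whose marginals satisfy the same condition. A solution of either equation is \emph{regular} if its marginals have a density that is bounded on every $Q_R$.
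\end{definition}
By weak continuity, such a bound holds at every time, including $t=0$.

\begin{theorem}[{\cite[Theorem 2.5]{Tr}, \cite[Proposition 3.6]{LL19}}]\label{sp}
Every weak solution of \eqref{FPE} is the curve of marginals of a solution of \eqref{SDE}. Any two solutions of SDEs, with possibly different coefficients, can be realized on one filtered space, with one Brownian motion and any prescribed coupling of the initial laws.
\end{theorem}

The next lemma is the Yamada--Watanabe construction; cf.\ \cite[Chapter IV]{IW}.
\begin{lemma}\label{copy}
Let $X$ solve \eqref{SDE} on $(\Omega,(\mathscr F_t),\P)$, let $\eta$ be a function of $X_0$, and let $Q(\eta,W;\cdot)$ be the conditional law of $X$ given $(\eta,W)$. Equip $\Omega\times C([0,T];\R^d)$ with the measure $\P(\d\omega)Q(\eta,W;\d Z)$, and let $\bE$ denote integration in $Z$ alone. Then $W$ is a Brownian motion for the filtration enlarged by $Z$, and $(Z,W)$ has the law of $(X,W)$. The operator $\bE$ maps adapted processes to $(\mathscr F_t)$-adapted ones. It commutes with $\d t$-integrals of integrable processes and with $\d W$-integrals of square integrable adapted processes.
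\end{lemma}
\begin{proof}
The increments of $W$ after time $t$ are independent of $\mathscr F_t$. Hence $Q(\eta,W;B)$ is $\mathscr F_t$-measurable whenever $B$ depends only on the path up to time $t$. This gives the assertions on $W$ and on adaptedness. Commutation is clear for step processes and follows in general by approximation.
\end{proof}

For an It\^o process $U$ and stopping times $S_1\le S_2$, put $U^*=\sup_{S_1\le t\le S_2}|U_t-U_{S_1}|$. The inequalities of Markov and Doob give
\begin{equation}\label{doob}
\P(U^*\ge c)\le C\,\E\int_{S_1}^{S_2}\V_c(U)\,\d t,\qquad \E U^*\le1+C\,\E\int_{S_1}^{S_2}\V_1(U)\,\d t .
\end{equation}

By a \emph{singular kernel} on $\R^q$ we mean a tempered distribution $K$ with $\widehat K\in L^\infty$ that is $C^1$ away from the origin, with $|K(p)|+|p||\nabla K(p)|\le C|p|^{-q}$ there. These are the kernels of fundamental type of \cite{BC,LM}. For $w\in L^1$, the distribution $K*w$ has Fourier transform $\widehat K\widehat w$. Fix an even mollifier $0\le\phi\in C_c^\infty(B_1)$ and put $\phi_r=r^{-q}\phi(\cdot/r)$.

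\begin{theorem}\label{tools}
\begin{itemize}
\item[(i)] \textup{(Alberti \cite{Al})} If $v\in BV(\R^q;\R^q)$, then $D^sv=\mathsf e\otimes\mathsf n\,|D^sv|$ with unit vector fields $\mathsf e,\mathsf n$.
\item[(ii)] \textup{(\cite[Theorem 3.3]{BC})} For a singular kernel $K$, the operator $w\mapsto\sup_{r>0}|\phi_r*K*w|$ is of weak type $(1,1)$. It is bounded on $L^2$, where it is dominated by $C\M(K*w)$.
\item[(iii)] \textup{(See \cite{CDL})} If $F\in W^{1,1}_{\rm loc}(\R^q)$, then for $p,p'$ outside a null set,
\[
|F(p)-F(p')|\le C|p-p'|\big(\M|\nabla F|(p)+\M|\nabla F|(p')\big).
\]
\end{itemize}
\end{theorem}

\section{Partially $BV$ drift coefficients}\label{par}
\subsection{Main results}
Let $m\ge1$ and $\R^d=\R^{d_1}\times\dots\times\R^{d_m}$. Write $x=(x_1,\dots,x_m)$ and $x_{<k}=(x_1,\dots,x_{k-1})\in\R^{d_{<k}}$. We use the notation $X^k$, $X^{<k}$ for processes. Let $b_k$ and $\sigma_k$ be the $k$-th blocks of rows of $b$ and $\sigma$. For $k=1$ all objects involving $x_{<k}$ are absent.

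\begin{assumption}\label{ass}
For every $k$, the blocks $b_k,\sigma_k$ depend only on $(t,x_{<k},x_k)$. For every $R$ there are functions $\varsigma,v,u$ of these variables such that $\sigma_k=\varsigma$ and $b_k=v+u$ on $Q_R$, and:
\begin{itemize}
\item[$(\mathcal H^\sigma)$] $\varsigma\in L^2([0,T]\times\R^{d_{<k}};W^{1,2}(\R^{d_k}))$;
\item[$(\mathcal H^v)$] $v\in L^1([0,T]\times\R^{d_{<k}};BV(\R^{d_k}))$, that is, $v$ is measurable and its $BV$ norm in $x_k$ is integrable in $(t,x_{<k})$;
\item[$(\mathcal H^u)$] $u\in L^1_{\rm loc}$, and each entry of $D_{x_k}u$ is a finite sum of convolutions $K*w$ in $x_k$, with singular kernels $K$ on $\R^{d_k}$ and $w\in L^1([0,T]\times\R^{d_{<k}}\times\R^{d_k})$.
\end{itemize}
\end{assumption}

Let $X$ and $\hat X$ solve SDEs with coefficients $(b,\sigma)$ and $(\hat b,\hat\sigma)$ and the same Brownian motion. With $\sup\emptyset=0$, set
\[
\tau_R=T\wedge\inf\{t:|X_t|\vee|\hat X_t|\ge R\},\qquad
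\Delta_k=\sup_{t<\tau_R}|X^k_t-\hat X^k_t|,\qquad \Delta_k^0=|X_0^k-\hat X^k_0|,
\]
and define $\Delta_{<k}$ in the same way. With $p$ ranging over translations of $x_{<k}$, put
\[
\omega^b_k(h)=\sup_{|p|\le2h}\|b_k(\cdot+p)-b_k\|_{L^1(Q_{R+1})},\qquad
\omega^\sigma_k(h)=\sup_{|p|\le2h}\|\sigma_k(\cdot+p)-\sigma_k\|_{L^2(Q_{R+1})}.
\]
Both tend to $0$ with $h$, by continuity of translations. The size of the perturbation at scale $\delta$ is
\[
\Er_k(\delta,h)=\frac{\|b_k-\hat b_k\|_{L^1(Q_R)}+\omega_k^b(h)}{\delta}
+\frac{\big(\|\sigma_k-\hat\sigma_k\|_{L^2(Q_R)}+\omega^\sigma_k(h)\big)^2}{\delta^2}.
\]

\begin{theorem}\label{main}
Let $(b,\sigma)$ satisfy Assumption \ref{ass}.
\begin{itemize}
\item[(1)] \textbf{(Existence)} Suppose that $b,a\in L^1([0,T];L^1+L^\infty)$ and that $\div(b-\frac12\div a)\ge-c(t)$ in distributions, with $0\le c\in L^1(0,T)$. Then every bounded probability density is the initial value of a weak solution $\rho\in L^\infty([0,T];L^1\cap L^\infty)$ of \eqref{FPE}.
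\item[(2)] \textbf{(Quantitative stability)} Fix $k$ and $R,M\ge1$. There are constants $C_\e$, $\e>0$, and a nonincreasing function $\Gamma\ge0$, with $\Gamma(\delta)=o(|\log\delta|)$ as $\delta\to0$, such that the following holds. Let $\hat b,\hat\sigma$ be any Borel coefficients, and let $X,\hat X$ be regular solutions whose densities are at most $M$ on $Q_{R+1}$. Then, for all $\e,\delta>0$, $h\in(0,1]$ and $\Lambda\ge2$,
\begin{equation}\label{est}
\P\big(\Delta_k>\Lambda\delta,\ \Delta_{<k}\le h,\ \Delta^0_k\le\delta\big)
\le\e+C_\e\,\frac{1+\Gamma(\delta)+\Er_k(\delta,h)}{\log\Lambda}.
\end{equation}
If $u=0$ in the $k$-th block, then $\Gamma=0$.
\item[(3)] \textbf{(Uniqueness)} Two regular solutions of \eqref{SDE} with the same Brownian motion and initial value coincide. For each initial law, \eqref{FPE} has at most one regular weak solution.
\end{itemize}
\end{theorem}

\begin{remark}
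(i) The additional hypotheses in (1) are not used in (2) or (3). Part (1) is standard and is included for completeness. Unlike \cite{LM}, it needs no moment of the initial law.

(ii) The hypotheses of \cite[Theorem 3.3]{LM} imply Assumption \ref{ass} with $m=2$ and $u=0$. Those of \cite[Theorem 4.6]{LM} imply it with $m=1$ and $v=0$.

(iii) Uniqueness fails if $BV$ is replaced by $W^{\alpha,1}$, $\alpha<1$ \cite{DL}, or if the density bound is dropped \cite{BCD}. It also fails for signed solutions: for $b(x)=\operatorname{sign}x$ and $\sigma=0$, the function $\one_{\{|x|<t\}}\operatorname{sign}x$ solves \eqref{FPE} with zero initial value \cite[Example 1.1]{ABRV}.

(iv) The constant $C_\e$ depends on $b,\sigma$ themselves and is not explicit. For $BV$ fields, even Bressan's conjectured exponential mixing bound is false \cite{BRC}. The theorem does not cover general singular integrals of $BV$ fields, which \cite{Ng} treats for $\sigma=0$ and $\div b\in L^1$.
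\end{remark}

\subsection{Proof of Theorem \ref{main}}
\begin{proof}[Proof of Theorem \ref{main}(1)]
Mollify $b$, $a$ and $\rho_0$ in space. The regularized equations are solved by probability densities $\rho^n\le\|\rho_0\|_\infty\exp\int_0^Tc\,\d t$, by the maximum principle; see \cite[proof of Theorem 3.3(1), Steps I and II]{LM}. Hence $\int_0^T\!\int(|b^n|+|a^n|)\rho^n$ is bounded. Testing with a cut-off gives
\[
\int_{B_{2R}^c}\rho^n_t\le\int_{B_{R-1}^c}\rho_0+C/R
\]
uniformly in $n,t$. A weak-$*$ limit in $L^\infty$ therefore consists of probability densities. It solves \eqref{FPE} with initial value $\rho_0$, because $b^n\to b$ and $a^n\to a$ in $L^1_{\rm loc}$. We take its weakly continuous representative.
\end{proof}

Suppose that (2) is known for the blocks $1,\dots,i$. Then:
\begin{itemize}
\item[$(\mathrm U_i)$] if the first $i$ blocks of two regular solutions of \eqref{SDE}, driven by the same Brownian motion, agree at time $0$, they agree at all times.
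\end{itemize}
Indeed, for $k=1,\dots,i$ in turn we have $\Delta_{<k}=0$. In \eqref{est} let $h\to0$, take $\Lambda=\delta^{-1/2}$, and let $\delta\to0$ and then $\e\to0$. This gives $\Delta_k=0$ a.s.\ for every $R$. Part (3) follows from $(\mathrm U_m)$ and Theorem \ref{sp}. It remains to prove (2), and by induction on $k$ we may use $(\mathrm U_{k-1})$.

Fix $k,R,M$. Put $q=d_k$ and $\Er=\Er_k(\delta,h)$, which we may assume finite. Take $\varsigma,v,u$ for the cylinder $Q_{R+3}$ and set $f=v+u$. Constants $C$ depend only on $d,T,R,M,b,\sigma$. Derivatives, convolutions and maximal functions of $\varsigma,v,u,f$ act on the variable $x_k\in\R^q$. The norm $\|\cdot\|_1$ is taken in all of $(t,x_{<k},x_k)$. Measures such as $Dv$ are identified with their slices at fixed $(t,x_{<k})$.

Let $|w|$ be the sum of the moduli of the functions in $(\mathcal H^u)$, and define
\begin{gather*}
\mm=|Dv|+|w|,\qquad f_r=f*\phi_r,\qquad J_r=\nabla(u*\phi_r),\qquad P_r(p)=r(r+|p|)^{-q-1},\\
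G=\sup_{r\ge\delta}|J_r|,\qquad \Gamma(\delta)=\|G\one_{\{|x_k|\le R\}}\|_1 .
\end{gather*}
By Theorem \ref{tools}(iii), the function $H=C(\M|\nabla\varsigma|)^2$, set to $+\infty$ on a null set, satisfies
\begin{equation}\label{H}
|\varsigma(p)-\varsigma(p')|^2\le|p-p'|^2\big(H(p)+H(p')\big),\qquad\|H\|_1\le C .
\end{equation}

\begin{lemma}\label{moll}
We have $r|\nabla J_r|+r|\partial_rJ_r|\le CP_r*|w|$ and $\|f-f_r\|_1\le Cr$. Moreover, $\Gamma(\delta)=o(|\log\delta|)$.
\end{lemma}
\begin{proof}
Let $\varphi\in C_c^\infty(B_1)$ and $\varphi_r=r^{-q}\varphi(\cdot/r)$. Since $\widehat K$ is bounded, $|K*\varphi_r|\le Cr^{-q}$. If $\int\varphi=0$, the bound on $\nabla K$, used for $|p|\ge2r$, improves this to $|K*\varphi_r|\le CP_r$. The kernels $r\nabla\phi_r$ and $r\partial_r\phi_r$ are of this form, which gives the first claim. Next, $\partial_rf_r=-\sum_l(p_l\phi)_r*\partial_lf$, and $p_l\phi$ has mean zero. So $|\partial_rf_r|\le CP_r*\mm$, which gives the second.

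For the third, as in \cite{BC}, split $w=w'+w''$ with $\|w'\|_1\le\e$ and $w''$ bounded with bounded support. By the $L^2$ bound in Theorem \ref{tools}(ii), $w''$ contributes at most $C_\e$ to $\Gamma$. Fix $(t,x_{<k})$, let $c=\|w'\|_{L^1(\R^q)}$, and let $G'$ be the maximal function corresponding to $w'$. Then $G'\le Cc\delta^{-q}$ and $|\{G'>l\}|\le Cc/l$. Integrating over the levels $l\ge c$ gives $\int_{B_R}G'\le Cc(1+|\log\delta|)$. Thus $\Gamma(\delta)\le C\e(1+|\log\delta|)+C_\e$.
\end{proof}

To compare the two $k$-th blocks, we evaluate the coefficients at a common, randomly shifted value of $x_{<k}$. Add to $\mathscr F_0$ an independent variable $\zeta$, uniform on the unit ball of $\R^{d_{<k}}$, and set
\[
\xi_t=X_t^{<k}+h\zeta,\quad \x_t=X^k_t,\quad\y_t=\hat X^k_t,\quad
\tau=\tau_R\wedge\inf\{t:|X^{<k}_t-\hat X^{<k}_t|>h\}.
\]
From now on $F(p)$ stands for $F(t,\xi_t,p)$, and slices of measures are taken at $(t,\xi_t)$. Put
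\[
e^\x=\delta^{-1}|\dot\x-f(\x)|+\delta^{-2}|\x^\circ-\varsigma(\x)|^2,
\]
and define $e^\y$ likewise.

\begin{lemma}\label{dens}
For every Borel function $F\ge0$ of $(t,x_{<k},x_k)$,
\begin{gather*}
\E\int_0^T\one_{B_{R+1}}(X)F(\x)\,\d t+\E\int_0^\tau F(\y)\,\d t\le C\|F\|_1,\\
\E\int_0^T\one_{B_{R+1}}(X)\,e^\x\,\d t+\E\int_0^\tau e^\y\,\d t\le C\Er .
\end{gather*}
\end{lemma}
\begin{proof}
For $\x$, fix $\zeta$ and use the density bound of $X$. For $\y$, note that $\tau$ does not depend on $\zeta$ and that $B_h(X_t^{<k})\subset B_{2h}(\hat X_t^{<k})$ for $t<\tau$. So the $\zeta$-average of a nonnegative function of $\xi_t$ is at most $2^d$ times its average over $B_{2h}(\hat X^{<k}_t)$. Now use the density bound of $\hat X$.
\end{proof}

Let $Z$ be given by Lemma \ref{copy} with $\eta=X_0^{<k}$, and put $\z=Z^k$. Given the $\sigma$-field $\G$ generated by $(X_0^{<k},W,\zeta)$, the paths $X$ and $Z$ are independent and identically distributed. By $(\mathrm U_{k-1})$ we have $Z^{<k}=X^{<k}$. Hence $\xi$ is $\G$-measurable, and Lemma \ref{dens} holds for $(Z,\z,e^\z)$ as it does for $(X,\x,e^\x)$.

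Fix a smooth $\chi:\R^d\to[0,1]$ with $\chi=1$ on $B_R$ and $\{\chi>0\}=B_{R+1}$. Like every nonnegative $C_c^2$ function, it satisfies $|\nabla\chi|^2\le C\chi$. Set $\beta=\one_{B_{R+1}}(|b|+|\sigma|^2)\in L^1([0,T]\times\R^d)$. Define
\[
\mu_t(B)=\bE[\chi(Z_t)\one_B(\z_t)],\qquad\gamma_r(p)=r^2(r^2+|p|^2)^{-(q+2)/2},\qquad\lambda_r=\gamma_r*\mu_t .
\]
Thus $\mu_t(B)=\E[\chi(X_t)\one_B(\x_t)\,|\,\G]$. The polynomial tail of $\gamma_r$ gives
\begin{equation}\label{doubling}
\lambda_s\ge(s/r)^2\lambda_r\qquad(s\le r).
\end{equation}

Call $F\ge0$ \emph{$r$-flat} if $F(p)\le CF(p')$ whenever $|p-p'|\le r$. The functions $\gamma_r$, $\lambda_r$ and $P_r*\mm$ are $r$-flat. On a cube $B$ of diameter $r$ we have $\mu_t(B)\le Cr^q\inf_B\lambda_r$. Summing over a tiling gives $\int F\lambda_r^{-1}\d\mu_t\le C\int F\,\d p$ for $r$-flat $F$; this covering argument is familiar from kernel regression. By conditional independence, if $F$ is $r$-flat and determined by $Z$ and $\G$, then
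\begin{equation}\label{avg}
\E\Big[\frac{\chi(X_t)F(\x_t)}{\lambda_r(\x_t)}\Big]\le C\,\E\int_{\R^q}F(p)\,\d p .
\end{equation}
The quotient is read as $0$ when $\chi(X_t)=0$. Since $X$ lies a.s.\ in the support of its conditional law, a.s.\ $\mu_t\ne0$ at all times at which $\chi(X_t)>0$.

\begin{lemma}\label{logdens}
Let $\delta\le r\le1$. Then $\lambda_r(\x)$ is an It\^o process, and
\[
\V_1(\log\lambda_r(\x))\le C|J_r(\x)|+D^r\qquad\text{when }\chi(X)>0,
\]
where $D^r\ge0$ is a functional of $(X,W,\zeta)$ with $\E\int_0^T\chi(X)D^r\d t\le C(1+\Er\delta/r)$. At time $0$ we have $\E[\one_{B_R}(X_0)|\log\lambda_r(\x_0)|]\le C$.
\end{lemma}
\begin{proof}
We have $\lambda_r(\x)=\bE U$ with $U=\chi(Z)\gamma_r(\x-\z)$. Put $\bar r=r+|\x-\z|$. Since $|\nabla^i\gamma_r(p)|\le C\gamma_r(p)(r+|p|)^{-i}$ for $i=1,2$, It\^o's formula gives, with $0/0=0$,
\[
|\dot U|+|U^\circ|^2/U\le C\gamma_r(\x-\z)\big[\chi(Z)\V_{\bar r}(\x-\z)+\beta(t,Z)\big].
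\]
By Lemma \ref{copy}, $\lambda_r(\x)$ is an It\^o process with coefficients $\bE\dot U$ and $\bE U^\circ$. Also $|\bE U^\circ|^2\le\bE U\cdot\bE[|U^\circ|^2/U]$. Therefore
\begin{equation}\label{Vlog}
\V_1(\log\lambda_r(\x))\le\frac C{\lambda_r(\x)}\,\bE\Big[\gamma_r(\x-\z)\big(\chi(Z)\V_{\bar r}(\x-\z)+\beta(t,Z)\big)\Big].
\end{equation}
Let $\Phi^\x=r^{-1}|f-f_r|(\x)+H(\x)+(\delta/r)e^\x$, and define $\Phi^\z$ likewise. Expand $v*\phi_r$ to first order and $u*\phi_r$ to second order along the segment from $\x$ to $\z$. By \eqref{H} and Lemma \ref{moll},
\[
\V_{\bar r}(\x-\z)\le|J_r(\x)|+C\Phi^\x+C\Phi^\z+C\,\frac{\bar r}r\int_0^1(P_r*\mm)\big(\z+l(\x-\z)\big)\,\d l .
\]
Insert this in \eqref{Vlog}. The first term gives $C|J_r(\x)|$, and we let $D^r$ be the sum of the others. The second term gives $C\Phi^\x$. All remaining terms under $\bE$ are $r$-flat functions of $\x$, so \eqref{avg} applies to them. Lemmas \ref{moll} and \ref{dens} then give
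\[
\E\int_0^T\chi(X)D^r\,\d t\le C(1+\Er\delta/r)+C\|P_r*\mm\|_1\int\gamma_r(p)\Big(1+\frac{|p|}r\Big)\d p\le C(1+\Er\delta/r).
\]

At time $0$, \eqref{avg} with $F=\gamma_1$ gives $\E[\one_{B_R}(X_0)/\lambda_r(\x_0)]\le C$. Let $\rho'$ be the density of $X_0^{<k}$, with $\rho'=1$ if $k=1$. Since $X_0$ is independent of $(W,\zeta)$, the density of $\mu_0$ is at most $C/\rho'(X_0^{<k})$. Hence $\E[\one_{B_R}(X_0)\lambda_r(\x_0)]\le C$. Finally, $|\log\lambda|\le\lambda+\lambda^{-1}$.
\end{proof}

Since $(Z,W,\zeta)$ has the law of $(X,W,\zeta)$, the lemma also holds for $\lambda_r(\z)$. We write $\tilde D^r$ for the corresponding functional of $(Z,W,\zeta)$.

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $\e\in(0,1)$, $L=e^{1/\e}$ and $\kappa=\e^2L^{-3}$. We use a large number $A$, depending on $\e$, with
\begin{equation}\label{A}
A^{-1/2}+L/\log A\le\e\kappa ,
\end{equation}
and a small number $\e'\in(0,1)$, chosen after $A$. Constants $C_A$ may depend on $\e,A$ but not on $\e'$. Constants $C_*$ may depend on all three. No constant depends on $\delta,h,\Lambda$ or the solutions. Put $\Theta=1+\Gamma(\delta)+\Er$.

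\medskip\noindent\textbf{Step 1: Finitely many directions.}
Apply Theorem \ref{tools}(i) to each slice of $v$, and regard $|D^sv|$ as a finite measure in $(t,x_{<k},x_k)$. Partition the unit sphere into finitely many sets of diameter at most $\e'$. By inner regularity there are finitely many disjoint compact sets $F_i$ and unit vectors $n_i$ such that $|\mathsf n-n_i|\le\e'$ on $F_i$, and the complement of $\mathbf F=\bigcup_iF_i$ has $|D^sv|$-measure at most $\e'$. Choose $\varrho\in(0,1)$ such that the $F_i$ are more than $4\varrho$ apart. Set
\[
\mm^{\mathbf F}=\one_{\mathbf F}|D^sv|,\qquad\nn=|w|+|D^av|+\one_{\mathbf F^c}|D^sv|+\e'|D^sv| .
\]
Take $l_0$ so large that $\nn$ is at most $l_0$ times Lebesgue measure plus a measure of mass $C\e'$, and that
\begin{equation}\label{trunc}
\|(H-l_0)^+\|_1+\|(\beta-l_0\chi)^+\|_{L^1([0,T]\times\R^d)}\le\e'.
\end{equation}

\medskip\noindent\textbf{Step 2: Scales at which the conditional law does not concentrate.}
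Let $r_j=A^j\delta$, and let $N\ge1$ satisfy $r_N\le\varrho/6$. On $\Omega_0=\{\tau_R>0,\ \Delta_k^0\le\delta\}$ put
\[
T_j=\tau\wedge\inf\{t:|\x_t-\y_t|\ge r_j\},\qquad\ell_j(t)=\log\lambda_{r_j}(\x_t)\quad(t\le\tau).
\]
Off $\Omega_0$ put $T_j=0$ and $\ell_j=0$. We shall estimate the probability of
\[
E=\Omega_0\cap\Big\{\sup_{t\le\tau}|\x_t-\y_t|\ge r_N\Big\}.
\]

The symbol $\rr_j$ denotes nonnegative numbers, varying from line to line, with $\sum_{j=1}^N\rr_j\le C_*\Theta$. The intervals $[T_{j-1},T_j)$ are disjoint, so by Lemma \ref{dens} the numbers
\[
C_*A^{-j}\Er\qquad\text{and}\qquad C_*\E\int_{T_{j-1}}^{T_j}\big(1+\beta(t,X)+G(\x)+H(\x)+H(\y)\big)\d t
\]
are of this type. Let
\[
O_j(t)=|\ell_j(t)-\ell_j(T_{j-1})|+|\ell_{j-1}(t)-\ell_{j-1}(T_{j-1})|.
\]
Lemma \ref{logdens} and \eqref{doob} give
\begin{equation}\label{osc}
\E\sup_{[T_{j-1},T_j]}O_j\le C+\rr_j,\qquad\E|\ell_0(T_0)|+\E|\ell_N(T_N)|\le C\Theta .
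\end{equation}

The variables $\mathsf a_j=\ell_{j-1}(T_{j-1})-\ell_j(T_{j-1})$ satisfy
\[
\sum_{j=1}^N\mathsf a_j=\ell_0(T_0)-\ell_N(T_N)+\sum_{j=1}^N\big(\ell_j(T_j)-\ell_j(T_{j-1})\big).
\]
Let $\Omega_j=\Omega_0\cap\{\mathsf a_j\le\frac15\log A\}\in\mathscr F_{T_{j-1}}$. By \eqref{doubling}, $\mathsf a_j\ge-2\log A$, so $\mathsf a_j\ge(\frac15-3\cdot\one_{\Omega_j})\log A$ on $E$. Integrating the identity over $E$ and using \eqref{osc} and \eqref{A}, we get
\begin{equation}\label{tele}
N\,\P(E)\le15\sum_{j=1}^N\P(E\cap\Omega_j)+C\e N+C_*\Theta .
\end{equation}
In Steps 3--7 we prove that
\begin{equation}\label{goal}
\P(E\cap\Omega_j)\le C\e+\rr_j .
\end{equation}

\medskip\noindent\textbf{Step 3: The mass between the two trajectories.}
Fix $j$ and work on $\Omega_j$. Write $r=r_j$ and $s=r/A$, and let $\lambda_*$ be the value of $\lambda_r(\x)$ at time $T_{j-1}$. Set $n=n_i$ if at that time $(t,\xi_t,\x_t)$ is within $2\varrho$ of $F_i$. If there is no such $i$, let $n$ be a fixed unit vector. Let $I_{\x\y}$ be the closed interval with endpoints $n\cdot\x$ and $n\cdot\y$.

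Fix smooth functions with values in $[0,1]$ as follows: $\Upsilon$ equals $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$; $\psi_0\in C_c^\infty(B_5)$ equals $1$ on $B_4$; and $\theta_0$ equals $1$ on $(-\infty,\frac13]$ and $0$ on $[\frac12,\infty)$. For $t\in[T_{j-1},T_j]$ define
\begin{gather*}
g=\Big[\Upsilon\Big(\frac{n\cdot(\z-\x)}s\Big)-\Upsilon\Big(\frac{n\cdot(\z-\y)}s\Big)\Big]^2,\quad
\psi=\psi_0\Big(\frac{\z-\x}r\Big),\quad
\theta=\theta_0\Big(\frac{\log(\lambda_s(\z)/\lambda_*)}{\log A}\Big),\\
\<\Phi\>=\frac1{r^q\lambda_*}\bE\big[\Phi\,\one_{\{|\z-\x|\le5r\}}\big],\qquad\Xi=\<\chi(Z)\theta\psi g\>.
\end{gather*}
Note that $g=0$ unless $n\cdot\z$ is within $s$ of $I_{\x\y}$. Also, $g=1$ if $n\cdot\z$ lies in $I_{\x\y}$ at distance at least $s$ from its endpoints. The process $\Xi$ is continuous and adapted.

Let $S$ be the first time $t\ge T_{j-1}$ at which one of the following occurs:
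\begin{itemize}
\item[(a)] $t=T_j$;
\item[(b)] $O_j(t)\ge\log L$;
\item[(c)] $(t,\xi_t,\x_t)$ is at distance $\varrho$ from its value at time $T_{j-1}$;
\item[(d)] $\Xi_t\ge\kappa$.
\end{itemize}
This stopping time does not depend on $Z$. By \eqref{osc} and \eqref{doob},
\begin{equation}\label{bc}
\P\big(\Omega_j,\ \text{(b) or (c) occurs at }S\big)\le C\e+\rr_j .
\end{equation}
Call $t$ \emph{active} if $\Omega_j$ occurs and $T_{j-1}\le t<S$, and write $\I[\Phi]=\E\int_0^T\one_{\{t\text{ active}\}}\Phi_t\,\d t$. At active times,
\begin{equation}\label{active}
\chi(X)=1,\quad|\x-\y|\le r,\quad L^{-1}\le\frac{\lambda_r(\x)}{\lambda_*}\le L,\quad\lambda_s(\x)\le LA^{1/5}\lambda_r(\x),\quad\Xi\le\kappa .
\end{equation}
Since $6r\le\varrho$, at active times we also have
\begin{equation}\label{dir}
(t,\xi_t,p)\in F_i\ \text{ and }\ |p-\x|\le6r\quad\Longrightarrow\quad n=n_i .
\end{equation}

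We need three bounds on $\<\cdot\>$:
\begin{gather}
\<\chi(Z)\>\le CL\quad\text{at active times},\label{F1}\\
\<\chi(Z)\theta\,\one_{\{|n\cdot\z-c|\le2s\}}\>\le CA^{-1/2}\quad\text{for all }c\in\R,\ t\in[T_{j-1},T_j],\label{F2}\\
\I[\<\Phi\>]\le CL\,\E\int_0^T\Phi\,\d t\quad\text{if $\Phi\ge0$ is determined by $Z$ and $\G$}.\label{F3}
\end{gather}
At active times, $(r^q\lambda_*)^{-1}\one_{\{|\z-\x|\le5r\}}\le CL\gamma_r(\x-\z)/\lambda_r(\x)$. This gives \eqref{F1} and, with \eqref{avg}, also \eqref{F3}. For \eqref{F2}, cover the part of the slab within $5r$ of $\x$ by $CA^{q-1}$ cubes of side $s$. A cube containing a point where $\lambda_s\le A^{1/2}\lambda_*$ has $\mu_t$-measure at most $Cs^qA^{1/2}\lambda_*$, and $\theta$ vanishes on the other cubes.

\medskip\noindent\textbf{Step 4: Few trajectories border on a given gap.}
For an interval $I\subset I_{\x\y}$, possibly a single point, put
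\[
\Pi(I)=r^{-q}\,\mm^{\mathbf F}\{p\in B_{2r}(\x):\operatorname{dist}(n\cdot p,I)\le2s\}.
\]
We claim that
\begin{equation}\label{Pi}
\I\big[\Pi(\{n\cdot\x\})+\Pi(\{n\cdot\y\})\big]\le C/A,\qquad\I[\Pi(I_{\x\y})]\le CL\kappa .
\end{equation}
By \eqref{dir}, the two terms in the first bound are at most the values at $\x$ and $\y$ of
\[
p'\mapsto r^{-q}\sum_i(\one_{F_i}|D^sv|)\{p\in B_{3r}(p'):|n_i\cdot(p-p')|\le2s\}.
\]
This is a deterministic function of $(t,x_{<k},p')$ with $L^1$ norm at most $Cs/r$. So Lemma \ref{dens} gives the first bound.

For the second, let $(t,\xi_t,p)\in F_i$. With a constant $C_0$ fixed below, define
\begin{align*}
\mathcal T(p)&=\{z\in B_{2r}(p):\lambda_s(z)\le LA^{1/5}\lambda_r(z)\},\\
\mathcal T(p,p')&=\{z\in\mathcal T(p):n_i\cdot z\text{ lies in the closed interval between }n_i\cdot p\text{ and }n_i\cdot p'\},\\
\Sigma(p)&=\{p'\in\mathcal T(p):\mu_t(\mathcal T(p,p'))\le C_0L\kappa r^q\lambda_r(p)\}.
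\end{align*}
These sets are determined by $\G$. On either side of the hyperplane through $p$ normal to $n_i$, the sets $\mathcal T(p,p')$, $p'\in\Sigma(p)$, are nested, and an increasing sequence of them covers that side of $\Sigma(p)$. Hence
\begin{equation}\label{count}
\mu_t(\Sigma(p))\le2C_0L\kappa r^q\lambda_r(p).
\end{equation}

Now let $t$ be active, and let $p$ be a point of the slice of $F_i$ that is counted in $\Pi(I_{\x\y})$. Then $n=n_i$ and $\x\in\mathcal T(p)$. If $\z\in\mathcal T(p)$, then $\psi=1$. Also $\lambda_s(\z)\le CL^2A^{1/5}\lambda_*\le A^{1/3}\lambda_*$ if $A$ is large, so $\theta=1$. If moreover $\z\in\mathcal T(p,\x)$, then either $g=1$, or $n\cdot\z$ is within $2s$ of $n\cdot\x$ or of $n\cdot\y$. By \eqref{active}, \eqref{F2} and \eqref{A},
\[
\mu_t(\mathcal T(p,\x))\le(\kappa+CA^{-1/2})r^q\lambda_*\le C_0L\kappa r^q\lambda_r(p)
\]
for a suitable $C_0$. Thus $\x\in\Sigma(p)$. Conditioning on $\G$ and using \eqref{count}, we obtain
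\[
\I[\Pi(I_{\x\y})]\le r^{-q}\,\E\int_0^T\!\!\int\mu_t(\Sigma(p))\,\mm^{\mathbf F}(\d p)\,\d t\le CL\kappa\,\E\int_0^T\!\!\int\lambda_r\,\d\mm\,\d t .
\]
The last expectation equals $\E\int_0^T\chi(X)(\gamma_r*\mm)(\x)\,\d t$, which is at most $C$ by Lemma \ref{dens}. This proves \eqref{Pi}.

\medskip\noindent\textbf{Step 5: Increments of the coefficients.}
Let $\iota=r/A^2$ and let $t$ be active. Suppose that $p_1,p_2$ are within $5r$ of $\x$, and that $n\cdot p_1$, $n\cdot p_2$ are within $s$ of an interval $I\subset I_{\x\y}$. We claim that
\begin{equation}\label{incr}
|f_\iota(p_1)-f_\iota(p_2)|\le Cr\,\Pi(I)+C_Ar\big(G+P_r*\nn\big)(\x).
\end{equation}
By Lemma \ref{moll},
\begin{equation}\label{J}
|J_{r'}(p)|\le G(\x)+C_A(P_r*|w|)(\x)\qquad(\iota\le r'\le r,\ |p-\x|\le5r),
\end{equation}
which handles $u*\phi_\iota$. For $v_\iota=v*\phi_\iota$, take $p\perp n$ with $|p|\le r$ and put $p_l'=\x+p+(n\cdot(p_l-\x))n$, $l=1,2$. By \eqref{dir} and Step 1, the derivatives of $v$ in directions orthogonal to $n$ are dominated by $\nn$ on $B_{6r}(\x)$. Since $p_l-p_l'\perp n$,
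\[
|v_\iota(p_l)-v_\iota(p_l')|\le Cr\iota^{-q}\,\nn(B_{6r}(\x))\le C_Ar(P_r*\nn)(\x).
\]
As $p$ varies, the segments $[p_1',p_2']$ fill a cylinder. Its $\iota$-neighbourhood lies in the set defining $\Pi(I)$. Since $|Dv|\le\mm^{\mathbf F}+\nn$, the average over $p$ of $|v_\iota(p'_1)-v_\iota(p'_2)|$ is at most $Cr\Pi(I)+Cr(P_r*\nn)(\x)$. (For $q=1$, simply take $p=0$.) This proves \eqref{incr}.

With $C_A$ large enough, set
\[
\Psi^\x=s^{-1}|f-f_\iota|(\x)+C_A\big(H(\x)+A^{-j}e^\x\big),\qquad
\Rr=\Psi^\x+\Psi^\y+C_A(G+P_r*\nn)(\x),
\]
where $\Psi^\y,\Psi^\z$ are defined like $\Psi^\x$. Let $U,U'$ be two of $\x,\y,\z$, and assume $|\z-\x|\le5r$ if $\z$ is one of them. At active times, \eqref{H} and \eqref{incr} give
\begin{equation}\label{pair}
\begin{aligned}
s^{-2}|U^\circ-{U'}^\circ|^2&\le\Rr+\Psi^\z,\\
s^{-1}|\dot U-\dot U'|&\le CA\,\Pi(I)+\Rr+\Psi^\z\quad\text{if $n\cdot U$ and $n\cdot U'$ are within $s$ of $I$}.
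\end{aligned}
\end{equation}
For the pair $\x,\y$ the term $\Psi^\z$ is omitted. The errors satisfy
\begin{equation}\label{errors}
\I[\Rr]\le\frac CA+C_A\e'+\rr_j,\qquad\I\big[\<\chi(Z)\Psi^\z+\beta(t,Z)\>\big]\le\frac{CL}A+C_A\e'+\rr_j .
\end{equation}
The first bound follows from Lemma \ref{dens}, the inequality $s^{-1}\|f-f_\iota\|_1\le C/A$ and the splitting of $\nn$ in Step 1. For the second, write $H\le l_0+(H-l_0)^+$ and $\beta\le l_0\chi+(\beta-l_0\chi)^+$. By \eqref{F1}, the terms $l_0$ and $l_0\chi$ contribute at most $C_*\E(T_j-T_{j-1})$, which is of type $\rr_j$. For all other terms use \eqref{F3}, the density bounds for $Z$, and \eqref{trunc}.

We now fix $\e'$ so that $C_A\e'\le\e\kappa$ for the finitely many constants $C_A$ in this proof.

\medskip\noindent\textbf{Step 6: The gap stays nearly empty.}
Apply the product rule to $Y=\chi(Z)\theta\psi g$, whose factors take values in $[0,1]$. Bound the cross variations by Young's inequality and $|\nabla\chi|^2\le C\chi$. The drift $\dot Y$ vanishes for $|\z-\x|>5r$, and otherwise
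\[
|\dot Y|\le\chi(Z)\theta\big(|\dot g|+g|\dot\psi|\big)+C\chi(Z)\big(|g^\circ|^2+|\psi^\circ|^2+\V_1(\theta)\big)+C\beta(t,Z).
\]
At active times, It\^o's formula, \eqref{pair} and $|\nabla\psi_0|\le C\sqrt{\psi_0}$ give
\begin{align*}
|\dot g|&\le CA\sum_{U\in\{\x,\y\}}\one_{\{|n\cdot(\z-U)|\le s\}}\Pi(\{n\cdot U\})+C(\Rr+\Psi^\z),\\
g|\dot\psi|&\le Cg\sqrt\psi\;\Pi(I_{\x\y})+C(\Rr+\Psi^\z),\\
|g^\circ|^2+|\psi^\circ|^2&\le C(\Rr+\Psi^\z).
\end{align*}
When $\chi(Z)>0$, Lemma \ref{logdens} for $\lambda_s(\z)$ and \eqref{J} give $\V_1(\theta)\le C\Rr+C\tilde D^s/\log A$.

We estimate the contributions of these terms to $\I[\<|\dot Y|\>]$.
\begin{itemize}
\item By \eqref{F2} and \eqref{Pi}, the sum over $U$ contributes at most $CA\cdot A^{-1/2}\cdot A^{-1}=CA^{-1/2}$.
\item By the Cauchy--Schwarz inequality, $\<\chi(Z)\theta g\sqrt\psi\>\le(\Xi\,\<\chi(Z)\>)^{1/2}\le C(L\kappa)^{1/2}$. By \eqref{Pi}, the term with $\Pi(I_{\x\y})$ therefore contributes at most $C(L\kappa)^{3/2}=C\e\kappa$.
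\item By \eqref{F3} and Lemma \ref{logdens}, the term with $\tilde D^s$ contributes at most $CL/\log A+\rr_j$.
\item By \eqref{F1} and \eqref{errors}, the remaining terms contribute at most $CL/A+C_A\e'+\rr_j$.
\end{itemize}
At time $T_{j-1}$ we have $|\x-\y|\le s$, so $\Xi\le CA^{-1/2}$ by \eqref{F2}. Since $Y\ge0$ and $\lambda_*$ is $\mathscr F_{T_{j-1}}$-measurable, localization and Fatou's lemma yield
\[
\E[\one_{\Omega_j}\Xi_S]\le CA^{-1/2}+\I[\<|\dot Y|\>]\le C\e\kappa+\rr_j,
\]
where we used \eqref{A}. Hence
\begin{equation}\label{dd}
\P\big(\Omega_j,\ \text{(d) occurs at }S\big)\le C\e+\rr_j .
\end{equation}

\medskip\noindent\textbf{Step 7: Conclusion.}
On $E\cap\Omega_j\cap\{S=T_j\}$, the process $\x-\y$ moves by at least $r-s\ge r/2$ during $[T_{j-1},S]$. By \eqref{doob}, \eqref{pair}, \eqref{Pi} and \eqref{errors}, this event has probability at most
\[
C\,\I[\V_r(\x-\y)]\le C\,\I[\Pi(I_{\x\y})+\Rr]\le C\e+\rr_j .
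\]
Together with \eqref{bc} and \eqref{dd}, this proves \eqref{goal}. Then \eqref{tele} gives
\[
\P(E)\le C\e+C_*\Theta/N .
\]

Since $\Delta_k\le2R$, we may assume $\Lambda\delta<2R$ in \eqref{est}. Let $N$ be the largest integer with $A^N\le\Lambda\varrho/(12R)$. Then $r_N\le\min\{\Lambda\delta,\varrho/6\}$, and the event in \eqref{est} is contained in $E$. If $\Lambda$ exceeds a constant $C_*$, then $N\ge\max\{1,\log\Lambda/(2\log A)\}$, and \eqref{est} follows with $C\e$ in place of $\e$. For smaller $\Lambda$ it is trivial once $C_\e$ is large. As $C$ does not depend on $\e$, the proof is complete.
\end{proof}

\subsection{Rates of convergence}
Let $X$ be a regular solution of \eqref{SDE}. Let $X^n$ be regular solutions for coefficients $(b^n,\sigma^n)$, driven by the same Brownian motion, whose densities are bounded on $Q_{R+1}$ uniformly in $n$. Denote the corresponding distances by $\Delta^{(n)}_k$, and suppose that
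\[
\|b-b^n\|_{L^1(Q_R)}+\|\sigma-\sigma^n\|_{L^2(Q_R)}+\E|X_0-X_0^n|\le e_n,\qquad0<e_n\to0 .
\]

\begin{corollary}
Under Assumption \ref{ass}, $\Delta_k^{(n)}\to0$ in probability for every $k$. Suppose in addition that $m=2$, that $u=0$ in both blocks, and that $\omega_2^b(h)+\omega_2^\sigma(h)\le Ch^\alpha$ for some $\alpha\in(0,1]$. Then the sequences $\Delta_1^{(n)}/e_n$ and $\Delta_2^{(n)}/e_n^\alpha$ are tight. Both orders are optimal.
\end{corollary}
\begin{proof}
The first claim follows by induction on $k$. In \eqref{est} take $\Lambda=\delta^{-1/2}$, and choose in turn $\e$, $\delta$, $h$ small and $n$ large.

For the second, $\Gamma=0$. With $k=1$ and $\delta=e_n/\e$, we find $\Lambda$ independent of $n$ such that $\P(\Delta_1^{(n)}>\Lambda e_n/\e)\le3\e$. For large $n$, apply \eqref{est} with $k=2$, $h=\Lambda e_n/\e$ and $\delta=h^\alpha$. Then $\Er_2$ is bounded, and tightness follows.

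For optimality let $d=2$, $T=1$, $\sigma=\sigma^n=0$ and $R$ be large. Take $b=(0,F(x_1))$, $b^n=(2^{-n},F(x_1))$, and $X_0=X^n_0$ uniform on $[0,2\pi]^2$. Then we may take $e_n=C2^{-n}$, and $\Delta_1^{(n)}=2^{-n}$. For $\alpha=1$ take $F(x)=x$. For $\alpha<1$ take the $\alpha$-H\"older function $F(x)=\sum_{j\ge1}2^{-j\alpha}\cos(2^jx)$. At time $1$ the second components differ by $\int_0^1(F(x+2^{-n}t)-F(x))\,\d t$, where $x=X_0^1$. This function is bounded by $C2^{-n\alpha}$, and its Fourier coefficient of index $2^n$ has modulus $c\,2^{-n\alpha}$ with $c>0$. So its modulus exceeds $c\,2^{-n\alpha}/2$ with probability bounded below.
\end{proof}

For $\sigma=0$, one block and perturbations of the initial point, the linear order also follows from the differentiability in measure proved by Bianchini and De Nitti \cite{BDN} for nearly incompressible fields.

\section{Logarithmic stability estimates}\label{log}
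\begin{corollary}\label{logcor}
In the setting of Theorem \ref{main}(2), let $\delta\in(0,1)$ and
\[
\mathcal L_k=\E\Big[\one_{\{\Delta_{<k}\le h\}}\log\Big(1+\frac{\Delta_k}\delta\Big)\Big]-\E\log\Big(1+\frac{\Delta_k^0}\delta\Big).
\]
\begin{itemize}
\item[(1)] For every $\e>0$, \ $\mathcal L_k\le\Er_k(\delta,h)+\e|\log\delta|+C_\e$.
\item[(2)] If $u=0$ and $\nabla_{x_k}v\in L^1([0,T]\times\R^{d_{<k}};L^p(\R^{d_k}))$ for some $p>1$, then $\mathcal L_k\le C(1+\Er_k(\delta,h))$.
\end{itemize}
\end{corollary}
\begin{proof}
(1) Put $l_\delta=\log(2R/\delta)$ and $\log\Lambda=1+\e l_\delta$. Both $\Gamma$ and $\Er_k$ are nonincreasing in $\delta$. So for $l>0$, \eqref{est} at scale $\delta e^l$ gives
\[
\P(\Delta_k>\Lambda\delta e^l,\ \Delta_{<k}\le h)\le\P(\Delta_k^0>\delta e^l)+\e+C_\e\frac{1+\Gamma(\delta)+\Er_k(\delta,h)}{\e\,l_\delta}.
\]
Integrate over $l\in(0,l_\delta)$ and use $\Gamma(\delta)=o(l_\delta)$. This gives $\mathcal L_k\le3\e l_\delta+C'_\e(1+\Er_k(\delta,h))$ with $C'_\e\ge1$. To remove the factor in front of $\Er_k$, apply this bound at scale $C'_\e\delta$, at the cost of adding $\log C'_\e$. If $C_\e'\delta\ge1$, the claim is trivial.

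(2) Let $U=\frac12\log(1+|\x-\y|^2/\delta^2)$. By It\^o's formula, Theorem \ref{tools}(iii) and \eqref{H},
\[
\V_1(U)\le C\big[(\M|\nabla v|+H)(\x)+(\M|\nabla v|+H)(\y)+e^\x+e^\y\big].
\]
Since $\int_{B_R}\M|\nabla v|\,\d x_k\le C\|\nabla v\|_{L^p(\R^q)}$, the claim follows from Lemma \ref{dens} and \eqref{doob} on $[0,\tau]$.
\end{proof}

For $m=1$, part (1) is a localized form of the estimate of \cite[Theorem 4.6]{LM}, which now allows a $BV$ part in the drift and $\sigma\in W^{1,2}$.

For $m=2$, suppose that both blocks satisfy the hypothesis of part (2). Given $\delta_2\in(0,1)$, choose $h<1$ with $\omega_2^b(h)+\omega_2^\sigma(h)\le\delta_2$, and put $\delta_1=h\delta_2$. On $\{\Delta_1>h\}$ we have $\Delta_2/\delta_2\le2R\Delta_1/\delta_1$. Adding the estimates for the two blocks gives
\begin{align*}
\E\log\Big(1+\frac{\Delta_1}{\delta_1}+\frac{\Delta_2}{\delta_2}\Big)
\le C+C\sum_{k=1}^2\bigg[&\E\log\Big(1+\frac{\Delta_k^0}{\delta_k}\Big)\\
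&+\frac{\|b_k-\hat b_k\|_{L^1(Q_R)}}{\delta_k}+\frac{\|\sigma_k-\hat\sigma_k\|^2_{L^2(Q_R)}}{\delta_k^2}\bigg].
\end{align*}
With an optimal initial coupling, this is the anisotropic Kantorovich--Rubinstein estimate of \cite[Theorem 3.3(2)]{LM}. It now holds with the supremum in time inside the expectation, with $W^{1,2}$ diffusion, and with no regularity of $b_2$ or $\sigma_2$ in $x_1$.

\end{document}
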